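\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\begin{document}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\K{{\mathbb K}}
\def\CC{{\cal C}}
\def\A{{\cal A}}
\def\F{{\cal F}}
\def\epsilon{\varepsilon}
\def\kappa{\varkappa}
\def\phi{\varphi}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\opr{O_{\rm pr}}

\title{Almost all exponentials of an operator have weakly closed invariant cones}
\author{Claude}
\date{Autonomous unpublished manuscript}



\maketitle

\begin{abstract} \noindent Let $T$ be any bounded linear operator on a
real or complex Banach space, let $x$ be a vector, and let $D$ be the
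real dimension of the space of polynomials $p$ of degree at most $d$
with $p(0)=0$. We prove that, for all $p$ outside a set of Hausdorff
dimension at most $\lceil D/2\rceil+1$, the projective orbit of $x$
under $e^{p(T)}$ is weakly closed up to algebraic vectors of $T$. The
bound is attained over both fields. Hence for $D\geq4$ almost all
operators $e^{p(T)}$ have non-trivial weakly closed invariant cones.
We show that $T$ itself has such a cone whenever it commutes with a
non-zero commutator $TM-MT$, and that the weakly supercyclic elements
of an infinite dimensional complex Banach algebra form a Haar null
set. The real case rests on a multidimensional form of Sturm's theorem
for the heat equation.
\end{abstract}

\section{Introduction \label{s1}}

Throughout the paper $\K$ is $\R$ or $\C$, $\N=\{1,2,\dots\}$ and
$\Z_+=\N\cup\{0\}$. Given a Banach space $X$ over $\K$, we denote its
dual by $X^*$ and the algebra of its bounded linear operators by
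$L(X)$. We put $[T,M]=TM-MT$ and $\CC(T)=\{S\in L(X):[T,S]=0\}$. A
vector $y$ is {\it algebraic} for $T$ if $q(T)y=0$ for some non-zero
polynomial $q$, and $\A(T)$ is the set of all such vectors. In the
complex case, $\A(T)=\{0\}$ exactly when $T$ has no eigenvalues. By a
{\it cone} we mean a non-empty subset of $X$ stable under
multiplication by scalars. It is {\it non-trivial} if it differs from
$\{0\}$ and $X$. The smallest $T$-invariant cone containing $x$ is the
{\it projective orbit}
$$
\opr(x,T)=\{zT^nx:z\in\K,\ n\in\Z_+\}.
$$
The vector $x$ is {\it supercyclic} for $T$ if this set is dense, and
{\it weakly supercyclic} if it is dense in the weak topology.

Gallardo and Montes \cite{gm} proved that the Volterra operator has no
supercyclic vectors, and Shkarin \cite{volt} proved that no operator
commuting with it has a weakly supercyclic vector. Shkarin's argument
uses the relation $[T,[T,M]]=0$ together with a transitivity property
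of $\CC(T)$, which comes from convolution. He also showed
\cite[Example~4.1]{volt} that the relation alone, even with
$[T,M]\neq0$, is compatible with dense orbits. For a general operator
there is no obstruction to density at all. Read \cite{read}
constructed an operator on $\ell_1$ under which every non-zero vector
has a dense orbit, and Badea, Calderaro, Noor and Viana Reis
\cite{bcnv} have recently done the same on Hilbert space.

We show that an obstruction appears for {\it every} operator on {\it
every} Banach space, as soon as the operator is allowed to move inside
its centralizer, and we find its exact size. For $d\in\N$ and
$t\in\K^d$ let
$$
p_t(w)=t_1w+{\dots}+t_dw^d\quad\text{and}\quad |t|=|t_1|+{\dots}+|t_d|.
$$
The letter $D$ always stands for the real dimension of $\K^d$. Thus
$D=d$ if $\K=\R$ and $D=2d$ if $\K=\C$.

\begin{theorem}\label{main} Let $X$ be a Banach space, $T\in L(X)$,
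$S\in\CC(T)$, $x\in X$ and $d\in\N$. Then there is a set
$E\subseteq\K^d$ of Hausdorff dimension at most $\lceil D/2\rceil+1$
such that for each $t\in\K^d\setminus E$, the weak closure of
$\opr(x,Se^{p_t(T)})$ is contained in $\opr(x,Se^{p_t(T)})\cup\A(T)$.

In particular, for $t\notin E$ this projective orbit is weakly closed
if $\A(T)=\{0\}$, and it is not weakly dense if $\A(T)\neq X$.
\end{theorem}

If $D\geq4$, then $E$ has Lebesgue measure zero. The set $E$ depends
on $x$, so the operators in question may well have other supercyclic
vectors. The next theorem shows that the dimension bound is optimal.

\begin{theorem}\label{sharp} Let $B$ be the backward shift on real or
complex $\ell_2$ and let $D\geq 2$. Then there is $x\in\ell_2$ for
which the set of $t\in\K^d$ such that $x$ is supercyclic for
$e^{p_t(B)}$ has Hausdorff dimension exactly $\lceil D/2\rceil+1$. If
$D\leq3$, then $x$ can be chosen so that this set has positive
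Lebesgue measure.
\end{theorem}

The closest earlier results concern common hypercyclic vectors, that
is, vectors whose ordinary orbits are dense for all operators of a
family. Borichev (see \cite{ag}) noticed that the size of the
parameter set can be an obstruction, and Bayart, Costa and Menet
\cite{bcm} obtained bounds on its Hausdorff dimension, notably for
products of weighted shifts. Shkarin \cite{common} proved that in the
complex case the operators $aT+bI$, $(a,b)\in\Lambda\subseteq
[0,\infty)\times\C$, can share a hypercyclic vector only if $\Lambda$
is a null set, and he asked what happens over the reals. One of the
three real parameters in his theorem is a scalar factor, which has no
effect on projective orbits. Theorem~\ref{main} allows arbitrary
scalar factors, the weak topology and real scalars. It also describes
the closure of the orbit, instead of only excluding density, and this
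gives invariant sets.

\begin{corollary}\label{cone} Let $X$ be an infinite dimensional Banach
space, $T\in L(X)$ and $D\geq4$. Then for almost all $t\in\K^d$, each
of the operators $e^{p_t(T)}$ and $Te^{p_t(T)}$ has a non-trivial
weakly closed invariant cone. If $\K=\C$, the same is true of $q(T)$
for almost all monic quadratic polynomials $q$.
\end{corollary}

This applies to the operators from \cite{read,bcnv}, and these
operators show that cones cannot be replaced by subspaces. Under the
commutator relation from \cite{volt} there is no need to perturb $T$.
The following theorem says what remains of Shkarin's criterion when
his assumptions on $\CC(T)$ and on the geometry of $X$ are removed.

\begin{theorem}\label{comm} Let $X$ be a Banach space, let $T,M\in L(X)$
be such that $S=[T,M]\in\CC(T)$, and let $D=4$. Then for each $x\in X$
and almost all $t\in\K^d$, the vector $x_t=e^{p_t(TM)}x$ has the
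property that the weak closure of $\opr(x_t,T)$ is contained in
$\opr(x_t,T)\cup\A(S)$. Consequently,
\begin{itemize}\itemsep=-2pt
\item[\rm(\ref{comm}.1)] if $S$ is injective, then the vectors whose
projective orbits under $T$ are weakly closed form a dense subset of
$X;$
\item[\rm(\ref{comm}.2)] if $S\neq0$, then $T$ has a non-trivial weakly
closed invariant cone.
\end{itemize}
\end{theorem}

Problem~3.1 of \cite{volt} asks whether a multiplication operator on a
commutative Banach algebra can be supercyclic. Call an element $a$ of
a Banach algebra $A$ {\it supercyclic} ({\it weakly supercyclic}) if
$\{za^n:z\in\K,\ n\in\N\}$ is dense (weakly dense) in $A$. Shkarin
\cite{chaos} solved the problem by constructing an infinite
dimensional complex algebra with a supercyclic element $a$. By
Ansari's theorem \cite{ans}, all the elements $za^n$ with $z\neq0$ are
then supercyclic, so the supercyclic elements of this algebra form a
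dense $G_\delta$-set. In terms of measure the situation is always the
opposite one.

\begin{theorem}\label{alg} Let $A$ be an infinite dimensional Banach
algebra. Then the set of weakly supercyclic elements of $A$ has empty
interior. If $\K=\C$, it is a Borel set, and there is a
three-dimensional subspace of $A$ each translate of which meets it in
a set of Lebesgue measure zero. In particular, it is Haar null.
\end{theorem}

Theorem~\ref{main} is a special case of a statement about arbitrary
countable families of vectors.

\begin{theorem}\label{gen} Let $X$ be a Banach space, $T\in L(X)$,
$d\in\N$, and let $\{x_i\}_{i\in I}$ be a countable family in $X$. Let
$n_i\in\N$ and $\kappa\geq0$ be such that $\sum_{i\in
I}n_i^{-s}<\infty$ for each $s>\kappa$. Put
$$
\Omega_t=\{ze^{n_ip_t(T)}x_i:z\in\K,\ i\in I\}.
$$
Then the set $E$ of those $t\in\K^d$ for which the weak closure of
$\Omega_t$ is not contained in $\Omega_t\cup\A(T)$ has Hausdorff
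dimension at most $\lceil D/2\rceil+\kappa$.
\end{theorem}

The idea of the proof is as follows. For $v\in X$ and $f\in X^*$, the
function $F(t)=f(e^{p_t(T)}v)$ satisfies the heat equation and its
higher analogs, $\partial F/\partial t_j=\partial^jF/\partial t_1^j$.
Given a non-algebraic vector $y$, we choose $f$ so that $F$ nearly has
a zero of order $d$ in $t_1$ whenever a multiple of $e^{p_t(T)}v$ is
close to $y$. We then show that the relevant points occupy volume
$O(R^{D/2})$ in a ball of radius $R$, if $D$ is even. Over $\C$ this
comes from B\'ezout's theorem. Over $\R$ B\'ezout's theorem gives only
the trivial bound $O(R^D)$, and we replace it by a computation of a
topological degree.

\section{Proof of main results \label{s2}}

We write $\mu$ for Lebesgue measure. For $\lambda>0$ and $t\in\K^d$
let
$$
\delta_\lambda t=(\lambda t_1,\lambda^2t_2,\dots,\lambda^dt_d).
$$
For $m\in\N$, let $\F_m$ be the $(m+1)$-dimensional space of linear
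functionals on the algebra $\K[[w]]$ of formal power series which
vanish on $w^{m+1}\K[[w]]$. For $L\in\F_m$ and $j\in\Z_+$, the
function
$$
L_j(t)=L(w^je^{p_t})
$$
is a polynomial in $t\in\K^d$ of degree at most $m$, and $\partial
L_k/\partial t_j=L_{k+j}$. Put
$$
Z(L)=\{t\in\K^d:L_0(t)={\dots}=L_{d-1}(t)=0,\ L_d(t)\neq0\}.
$$
All our upper bounds for exponentials come from the following lemma.

\begin{lemma}\label{count} Let $D$ be even, $m\in\N$ and $L\in\F_m$.
Then $Z(L)$ has at most $m^{D/2}$ elements. If $\K=\R$, it has at most
$\binom{\lfloor m/2\rfloor}{d/2}$ elements.
\end{lemma}

\begin{proof} Let $\Psi=(L_0,\dots,L_{d-1}):\K^d\to\K^d$. The Jacobi
matrix of $\Psi$ has the entries $L_{k+j}$, where $0\leq k<d$ and
$1\leq j\leq d$. At a zero of $\Psi$ the entries with $k+j<d$ vanish.
Hence
\begin{equation}\label{jac}
\det\Psi'(t)=(-1)^{d(d-1)/2}L_d(t)^d\quad\text{whenever $\Psi(t)=0$}.
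\end{equation}
Thus $Z(L)$ is the set of non-degenerate zeros of $\Psi$. If $\K=\C$,
B\'ezout's theorem shows that there are at most $m^d=m^{D/2}$ of them.

Let now $\K=\R$, so that $d$ is even. By (\ref{jac}), the Jacobian of
$\Psi$ has the same sign at all points of $Z(L)$. We may assume that
$m\geq d$, since otherwise $L_d=0$. Non-degenerate zeros survive small
perturbations, so it is enough to prove the bound for a dense set of
$L\in\F_m$. If $\Psi$ has a degenerate zero $t$, then
$L(g)=L'(ge^{-p_t})$ for some $L'\in\F_m$ vanishing on
$1,w,\dots,w^d$. The pairs $(t,L')$ form a space of dimension
$d+(m-d)=m$, and so these $L$ form a null set in $\F_m$. After a
perturbation and a multiplication by a constant, we may therefore
assume that all zeros of $\Psi$ are non-degenerate and that
$L(w^m)=1$.

We deform the exponential function into the geometric series. For
$0\leq\alpha\leq1$ define $c_j(\alpha,t)$ by
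$$
g=\sum_{j=0}^\infty c_j(\alpha,t)w^j=
1+\sum_{k=1}^\infty\frac{1\cdot(1+\alpha)\cdots(1+(k-1)\alpha)}{k!}\,p_t(w)^k .
$$
That is, $g=e^{p_t}$ for $\alpha=0$ and $g=(1-\alpha
p_t)^{-1/\alpha}$ for $\alpha>0$. Each $c_j$ is a polynomial in
$(\alpha,t)$, and $c_j(\alpha,\delta_\lambda
t)=\lambda^jc_j(\alpha,t)$. The identity $(1-\alpha p_t)g'=p_t'g$
gives
\begin{equation}\label{rec}
jc_j=\sum_{i=1}^d\bigl(i+\alpha(j-i)\bigr)t_ic_{j-i}\quad\text{for $j\in\N$},
\end{equation}
where $c_j=0$ for $j<0$. Consider the maps
$$
H_\alpha:\R^d\to\R^d,\quad
H_\alpha(t)=\bigl(c_m(\alpha,t),c_{m-1}(\alpha,t),\dots,c_{m-d+1}(\alpha,t)\bigr).
$$
We claim that $H_\alpha(t)\neq0$ for $t\neq0$. Indeed, if
$H_\alpha(t)=0$, then $g$ is a polynomial by (\ref{rec}). Let $l\geq0$
be its degree and let $k\geq1$ be the degree of $p_t$. Then
(\ref{rec}) with $j=l+k$ reads $0=(k+\alpha l)t_kc_l$, which is false.
This proves the claim. It follows that the Brouwer degree $\gamma$ of
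$H_\alpha$ on the ball $\Delta=\{t:|t|<1\}$, with respect to the value
$0$, does not depend on $\alpha$.

Since $L_k(t)=\sum_{j=0}^{m-k}L(w^{k+j})c_j(0,t)$ and $L(w^m)=1$, the
maps
$$
\Psi_\lambda(t)=\bigl(\lambda^{k-m}L_k(\delta_\lambda t)\bigr)_{0\leq k<d}
$$
converge to $H_0$ uniformly on $\overline\Delta$ as
$\lambda\to\infty$. So for all large $\lambda$ the degree of
$\Psi_\lambda$ on $\Delta$ is $\gamma$. The zeros of $\Psi_\lambda$
are non-degenerate and their Jacobians have one sign. Hence $\Psi$ has
exactly $|\gamma|$ zeros in $\delta_\lambda(\Delta)$. Letting
$\lambda\to\infty$, we see that $Z(L)$ has $|\gamma|$ elements.

We estimate $|\gamma|$ using $H_1$. Let $\epsilon>0$ and write
$P=1-p_t$. The equation
\begin{equation}\label{h1}
H_1(t)=(-\epsilon,0,\dots,0)
\end{equation}
means that $1/P\equiv Q-\epsilon w^m$ modulo $w^{m+1}$ for a
polynomial $Q$ of degree at most $m-d$. Multiplying by $P$ and using
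$\deg PQ\leq m$, we get $PQ=1+\epsilon w^m$. In particular, $\deg
P=d$. The polynomial $1+\epsilon w^m$ has simple roots. Over $\R$ it
has $\lfloor m/2\rfloor$ irreducible quadratic factors and at most one
linear factor. Since $d$ is even and $P(0)=1$, equation (\ref{h1}) has
at most $\binom{\lfloor m/2\rfloor}{d/2}$ solutions.

These solutions are non-degenerate. Indeed, let $t$ be one of them and
let $H_1'(t)s=0$. The derivative of $1/P$ in the direction $s$ is
$p_s/P^2$. So $p_s/P^2\equiv Q_1$ modulo $w^{m+1}$ with $\deg Q_1\leq
m-d$. Since $p_s(0)=0$, we obtain $p_sQ\equiv p_s/P\equiv PQ_1$, and
comparison of degrees gives $p_sQ=PQ_1$. As $P$ and $Q$ are coprime,
$P$ divides $p_s$. But $\deg p_s\leq\deg P$, $p_s(0)=0$ and $P(0)=1$.
Hence $s=0$. Taking $\epsilon$ small, we conclude that
$|\gamma|\leq\binom{\lfloor m/2\rfloor}{d/2}\leq m^{d/2}$.
\end{proof}

\begin{remark}\rm For $\K=\R$ and $d=2$, the lemma says that a solution
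of the heat equation with a polynomial initial value of degree $m$ has
at most $m/2$ double zeros in space-time. This follows from Sturm's
theorem that two real zeros disappear at each such point; see
\cite{bh}. The components of $H_1$ are the classical relations in the
cohomology ring of a Grassmannian, and the perturbation (\ref{h1}) is
borrowed from its quantum cohomology \cite{st}. For another use of the
degree in counting real solutions, see \cite{eg}.
\end{remark}

The weak topology controls only finitely many functionals at a time,
which is not enough to locate exact zeros. We therefore turn
Lemma~\ref{count} into an estimate for approximate zeros.

\begin{lemma}\label{meas} Let $D$ be even. There are $\eta\in(0,1/4]$
and $C>0$, depending only on $d$ and $\K$, such that for any $m\in\N$
and $L\in\F_m$ the set
$$
W(L)=\{t\in\K^d:|L_j(t)|<4\eta|L_d(t)|\ \ \text{for $0\leq j\leq 3d$, $j\neq d$}\}
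$$
satisfies $\mu(W(L))\leq Cm^{D/2}$.
\end{lemma}

\begin{proof} For $c\in\K^d$ define $L^c\in\F_m$ by
$L^c(g)=L((1+p_c)g)$. Then
$$
L^c_k(t)=L_k(t)+\sum_{i=1}^dc_iL_{k+i}(t).
$$
Let $\Phi(t,c)=(L^c_k(t))_{0\leq k<d}$. Let $J$ be the permutation
matrix whose $(k,j)$ entry, for $0\leq k<d$ and $1\leq j\leq d$, is
$1$ if $k+j=d$ and $0$ otherwise. The implied constants below depend
only on $d$.

For $t\in W(L)$, the map $c\mapsto\Phi(t,c)$ is affine. Its linear
part is $L_d(t)(J+O(\eta))$ and its constant term is $L_d(t)O(\eta)$.
So for small $\eta$ the equation $\Phi(t,c)=0$ has a unique solution
$c(t)$. It depends smoothly on $t$ in the open set $W(L)$, and
$c(t)=O(\eta)$. For $c=c(t)$ we have
$$
L_d^c(t)=L_d(t)(1+O(\eta))\quad\text{and}\quad
\frac{\partial\Phi}{\partial t}(t,c)=\bigl(L^c_{k+j}(t)\bigr)_{k,j}=L_d(t)(J+O(\eta)),
$$
since only $L_j$ with $j\leq3d$ are involved. Hence
$c'(t)=-I+O(\eta)$. Fix $\eta\leq1/4$ so small that on $W(L)$ we have
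$|c(t)|\leq1$, $L_d^{c(t)}(t)\neq0$, and the real Jacobian of $c$ is
at least $1/2$ in absolute value. Then $t\in Z(L^{c(t)})$ for each
$t\in W(L)$. By Lemma~\ref{count}, the map $c$ takes each value at
most $m^{D/2}$ times. The area formula gives
$\mu(W(L))\leq2m^{D/2}\mu\{c:|c|\leq1\}$.
\end{proof}

From now on $\eta$ is the constant from Lemma~\ref{meas}. Given $A\in
L(X)$, $f\in X^*$, $v\in X$ and $R\geq1$, we denote by
$\Sigma(A,f,v,R)$ the set of $t\in\K^d$ such that $|t|\leq R$ and the
vector $u=e^{p_t(A)}v$ satisfies
\begin{equation}\label{sig}
\|u\|\leq e^R|f(A^du)|\quad\text{and}\quad
|f(A^ju)|<2\eta|f(A^du)|\ \ \text{for $0\leq j\leq3d$, $j\neq d$}.
\end{equation}

\begin{lemma}\label{oper} Let $D$ be even. There is $C>0$, depending
only on $d$ and $\K$, such that $\mu(\Sigma(A,f,v,R))\leq CR^{D/2}$
whenever $\|A\|\leq1$, $\|f\|\leq1$, $v\in X$ and $R\geq1$.
\end{lemma}

\begin{proof} Let $m$ be the least positive integer with
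$2^{3d-m}e^{(2^d+2)R}\leq\eta$. Then $m=O(R)$. Define $L\in\F_m$ by
$L(w^j)=f(A^jv)$ for $0\leq j\leq m$. By Lemma~\ref{meas}, it suffices
to show that $\Sigma(A,f,v,R)\subseteq W(L)$.

Let $t\in\Sigma(A,f,v,R)$, $u=e^{p_t(A)}v$ and $e^{p_t(w)}=\sum
a_lw^l$. Then
$$
\sum_{l=0}^\infty|a_l|2^l\leq e^{2^dR}\quad\text{and}\quad
\|v\|=\|e^{-p_t(A)}u\|\leq e^R\|u\|\leq e^{2R}|f(A^du)|.
$$
Hence for $0\leq j\leq3d$,
$$
|f(A^ju)-L_j(t)|\leq\|v\|\sum_{l>m-j}|a_l|\leq
2^{3d-m}e^{2^dR}\|v\|\leq\eta|f(A^du)|.
$$
Thus $|L_d(t)|\geq\frac34|f(A^du)|$, while $|L_j(t)|<3\eta|f(A^du)|$
for the other $j\leq3d$. So $t\in W(L)$.
\end{proof}

The first inequality in (\ref{sig}) will be supplied by an argument
taken from \cite[Lemmas~2.1 and~2.3]{volt}. It uses the following
consequence of Ball's plank theorem \cite{ball}, which can be found in
\cite{nonseq}: {\it if non-zero vectors $u_n$ of a Banach space
satisfy $\sum\|u_n\|^{-1}<\infty$, then the set of all $u_n$ is weakly
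closed.}

\begin{lemma}\label{weak} Let $\{v_i\}_{i\in I}$ be a countable family
in a Banach space $X$ and let $b_i>0$ satisfy $\sum b_i^{-1}<\infty$.
Assume that $y$ belongs to the weak closure of $\Omega=\{zv_i:z\in\K,\
i\in I\}$, but not to $\Omega$. Let $U$ be a weakly open set which
contains $y$ and is stable under multiplication by non-zero scalars,
and let $g\in X^*$ have no zeros in $U$. Then there are infinitely
many $i$ such that $v_i\in U$ and $\|v_i\|\leq b_i|g(v_i)|$.
\end{lemma}

\begin{proof} The vector $y$ is in the weak closure of $\Omega\cap U$,
and the map $u\mapsto u/g(u)$ is weakly continuous on $U$. So $y/g(y)$
is in the weak closure of the set $Y=\{v_i/g(v_i):v_i\in U\}$. If the
conclusion fails, then $\|v_i/g(v_i)\|>b_i$ for all but finitely many
$i$ with $v_i\in U$. Then $Y$ is weakly closed, and we get
$y\in\Omega$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{gen}}

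We begin with three reductions. Passing to the smallest closed
$T$-invariant subspace containing all $x_i$, we may assume that $X$ is
separable. Multiplication of $T$ by a positive constant amounts to a
linear change of the variable $t$, so we may assume that $\|T\|\leq1$.
If $\K=\R$ and $d$ is odd, then $E\times\{0\}$ is contained in the
exceptional set for $d+1$, and $\lceil d/2\rceil=(d+1)/2$. So we may
assume that $D$ is even.

Fix $\epsilon>0$, put $a=\kappa+1$ and choose $\nu\in\N$ with
$\nu\epsilon>a$. For $f\in X^*$ with $\|f\|\leq1$, consider the weakly
open set
$$
U_f=\{u\in X:|f(T^ju)|<\eta|f(T^du)|\ \ \text{for $0\leq j\leq(\nu+3)d$, $j\neq d$}\}.
$$
If $y\notin\A(T)$, the vectors $T^jy$ are linearly independent, and by
the Hahn--Banach theorem $y$ lies in some $U_f$. Since $X$ is
separable, there is a countable set $F$ of such functionals for which
the sets $U_f$, $f\in F$, cover $X\setminus\A(T)$. For $f\in F$,
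$\rho\in\N$ and $i\in I$, let $B_i(f,\rho)$ be the set of
$\tau\in\K^d$ such that $|\tau|\leq\rho n_i$ and the vector
$u=e^{p_\tau(T)}x_i$ satisfies
$$
u\in U_f\quad\text{and}\quad\|u\|\leq n_i^a|f(T^du)|.
$$
Lemma~\ref{weak} with $g=f\circ T^d$ and $b_i=n_i^a$ shows that
\begin{equation}\label{limsup}
E\subseteq\bigcup_{f\in F}\bigcup_{\rho\in\N}E(f,\rho),\ \ \text{where}\ \
E(f,\rho)=\{t:n_it\in B_i(f,\rho)\ \text{for infinitely many $i$}\}.
\end{equation}

Fix $f$ and $\rho$. For $i\in I$ write $n=n_i$, $r=n^{-\epsilon}$ and
$R=\rho n+1$. We claim that if $n$ is large enough, then
\begin{equation}\label{thick}
\tau+\sigma\in\Sigma(T,f,x_i,R)\quad\text{whenever $\tau\in B_i(f,\rho)$ and $|\sigma|\leq r$}.
\end{equation}
Let $u$ be the multiple of $e^{p_\tau(T)}x_i$ for which $f(T^du)=1$,
and let $u'=e^{p_\sigma(T)}u$. For $0\leq j\leq3d$,
$$
f(T^ju')-f(T^ju)=\sum_{l=1}^\infty\frac{f(T^jp_\sigma(T)^lu)}{l!}.
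$$
The absolute values of the coefficients of $w^jp_\sigma(w)^l$ add up
to at most $r^l$. If $l\leq\nu$, the degree of this polynomial is at
most $(\nu+3)d$, and the inclusion $u\in U_f$ gives
$|f(T^jp_\sigma(T)^lu)|\leq r^l$. If $l>\nu$, we use the bound
$r^l\|u\|\leq r^\nu n^a$. Thus
$$
|f(T^ju')-f(T^ju)|\leq e\,(n^{-\epsilon}+n^{a-\nu\epsilon}),
$$
which tends to $0$ as $n\to\infty$. Also $\|u'\|\leq en^a$, while
$e^R\geq e^n$. Hence $u'$ satisfies (\ref{sig}) with $A=T$ for all
large $n$, uniformly in $i$, $\tau$ and $\sigma$. Since (\ref{sig}) is
homogeneous in the vector and $|\tau+\sigma|\leq R$, this proves
(\ref{thick}).

Only finitely many $n_i$ lie below any given bound, so (\ref{thick})
holds for all but finitely many $i$. For such $i$, take a maximal
$2r$-separated subset of $B_i(f,\rho)$. The open balls of radius $r$
around its points are disjoint and lie in $\Sigma(T,f,x_i,R)$. By
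Lemma~\ref{oper}, their number is $O(R^{D/2}r^{-D})$. Therefore the
set $n_i^{-1}B_i(f,\rho)$ is covered by $O(n_i^{D/2+D\epsilon})$ balls
of radius $2/n_i$. If $s>D/2+D\epsilon+\kappa$, then
$$
\sum_{i\in I}n_i^{D/2+D\epsilon}\,n_i^{-s}<\infty,
$$
and so $E(f,\rho)$ has zero $s$-dimensional Hausdorff measure. By
(\ref{limsup}), the Hausdorff dimension of $E$ is at most
$D/2+D\epsilon+\kappa$. The set $E$ does not depend on $\epsilon$, and
the theorem follows.

\subsection{Proof of Theorem~\ref{main} and Corollary~\ref{cone}}

Apply Theorem~\ref{gen} with $I=\N$, $n_i=i$, $x_i=S^ix$ and
$\kappa=1$. Since $S$ commutes with $T$, the set $\opr(x,Se^{p_t(T)})$
is the union of $\Omega_t$ and the weakly closed set $\K x$. This
gives the main assertion of Theorem~\ref{main}, and the case
$\A(T)=\{0\}$ is immediate. If there is $y\notin\A(T)$, then the
vectors $y+cTy$, $c\in\K$, are non-algebraic and pairwise
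non-proportional. So $\A(T)$ and countably many lines cannot cover
$X$, and for $t\notin E$ the projective orbit is not weakly dense.

We pass to Corollary~\ref{cone}. If $\A(T)\neq\{0\}$, then $T$ has a
non-zero finite dimensional invariant subspace, and this subspace
serves for all the operators in question. Otherwise take $x\neq0$ and
apply Theorem~\ref{main} with $S=I$ and with $S=T$. Since $\lceil
D/2\rceil+1<D$, the corresponding projective orbits are weakly closed
for almost all $t$. They are non-zero invariant cones, and they differ
from $X$, being countable unions of lines. The assertion about
quadratic polynomials follows in the same way from
Proposition~\ref{lin} below, applied with $T_0=T^2$, $T_1=T$ and
$T_2=I$.

\subsection{Proof of Theorem~\ref{comm}}

Put $N=TM$. Passing to the smallest closed subspace which contains $x$
and is invariant for $T$ and $M$, we may assume, while proving the
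first assertion, that $X$ is separable. Multiplying $M$ by a positive
constant, we may also assume that $\|N\|+\|S\|\leq1$. We have
$TN-NT=TS=ST$. Hence $T(N+kS)=(N+(k+1)S)T$ for $k\in\Z_+$, and
therefore
$$
T^nN=nA_nT^n,\quad\text{where}\quad A_n=S+n^{-1}N,\quad\|A_n\|\leq1 .
$$
It follows that
\begin{equation}\label{inter}
T^nx_t=e^{p_t(nA_n)}T^nx=e^{p_\tau(A_n)}T^nx\quad\text{with $\tau=\delta_nt$}.
\end{equation}

For $f\in X^*$ with $\|f\|\leq1$ and $k\in\N$, let $U_{f,k}$ be the
weakly open set of those $u\in X$ for which
\begin{align*}
&|f(S^ju)|<\eta|f(S^du)|\ \ \text{for $0\leq j\leq3d$, $j\neq d$};\\
&|f(Pu)|<k|f(S^du)|\ \ \text{for each product $P$ of at most $3d$ factors $S$ and $N$}.
\end{align*}
These sets cover $X\setminus\A(S)$, and so do countably many of them.
For $n,\rho\in\N$, let $E_n=E_n(f,k,\rho)$ be the set of $t$ such that
$|t|\leq\rho$ and the vector $u=T^nx_t$ satisfies $u\in U_{f,k}$ and
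$\|u\|\leq n^2|f(S^du)|$. By Lemma~\ref{weak}, it is enough to show
that for fixed $f$, $k$ and $\rho$, almost every $t$ belongs to only
finitely many $E_n$.

Expanding $(S+n^{-1}N)^j$, we see that for $u\in U_{f,k}$ and $0\leq
j\leq3d$,
$$
|f(A_n^ju)-f(S^ju)|\leq2^{3d}kn^{-1}|f(S^du)|.
$$
Together with (\ref{inter}), this shows that
$\delta_n(E_n)\subseteq\Sigma(A_n,f,T^nx,\rho n^d)$ for all large $n$.
The linear map $\delta_n$ multiplies Lebesgue measure by
$n^{D(d+1)/2}$. Hence by Lemma~\ref{oper},
$$
\mu(E_n)\leq C(\rho n^d)^{D/2}\,n^{-D(d+1)/2}=O(n^{-D/2})=O(n^{-2}).
$$
The Borel--Cantelli lemma now gives the first assertion.

By the Kleinecke--Shirokov theorem \cite{kl}, a commutator $[T,M]$
which commutes with $T$ is quasinilpotent. (In the real case we apply
this to the complexification.) So $q(S)$ is invertible whenever
$q(0)\neq0$, and $\A(S)$ is the union of the kernels of the powers of
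$S$. If $S$ is injective, then $\A(S)=\{0\}$, and (\ref{comm}.1)
follows because $x_t\to x$ as $t\to0$. Finally, let $S\neq0$. If $S$
is not injective, its kernel is a non-trivial closed $T$-invariant
subspace. If $S$ is injective, then $X$ is infinite dimensional and
(\ref{comm}.1) provides a non-trivial weakly closed invariant cone.
This proves (\ref{comm}.2).

\subsection{Proof of Theorem~\ref{sharp}}

We use the eigenvector method of Godefroy and Shapiro \cite{gs} with
periodic vectors, in the spirit of \cite{common}. If $\K=\C$, let
$J=\{1,\dots,d\}$ and $k=1$. If $\K=\R$, let $J$ be the set of odd
$j\in\{1,\dots,d\}$ and $k=2$. In both cases $k\leq d$ and $J$ has
$h=\lceil D/2\rceil$ elements. For $\theta\in\R^J$ and $s\in\R$, the
polynomial
$$
q_{\theta,s}(w)=\sum_{j\in J}\theta_j\,i^{1-j}w^j+s(-iw)^k
$$
has coefficients in $\K$, and $q_{\theta,s}(iy)=i\sum_{j\in
J}\theta_jy^j+sy^k$. Thus the polynomials $q_{\theta,s}$ form a
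subspace of real dimension $h+1$ in the space of all $p_t$. The
operators
$$
G(\theta,s)=\exp\bigl(q_{\theta,s}(B)-2^{-k}sI\bigr)
$$
form a norm continuous group. We shall find $x$ whose orbit under
$G(\theta,s)$ is dense for almost all $(\theta,s)$ in
$Q_0=[0,1]^J\times[1,2]$. This gives the lower bound $h+1$ for the
dimension. It also gives positive measure for $D\in\{2,3\}$, since
then $h+1=D$. Such an $x$ is not algebraic for $B$, so the upper bound
follows from Theorem~\ref{main}.

For $0<y<1$, the complex sequence $v_y=\{(iy)^n\}_{n\in\Z_+}$
satisfies $Bv_y=iyv_y$. Hence
\begin{equation}\label{eig}
G(\theta,s)v_y=\exp\Bigl(i\sum_{j\in J}\theta_jy^j+s(y^k-2^{-k})\Bigr)v_y .
\end{equation}
Let $X_-$ be the linear span of the vectors $v_y$ with rational
$y\in(0,1/2)$, and let $X_+$ be the span of those with rational
$y\in(1/2,1)$. If $\K=\R$, we take the real spans of their real and
imaginary parts instead. Both spaces are dense in $\ell_2$ by the
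uniqueness theorem for holomorphic functions. By (\ref{eig}), for
$u\in X_-$ and $v\in X_+$,
\begin{equation}\label{decay}
\sup_{\theta}\|G(\theta,s)u\|\to0\quad\text{and}\quad G(0,-s)v\to0\quad\text{as $s\to+\infty$}.
\end{equation}

Let $V$ be a non-empty open subset of $\ell_2$ and pick $v\in V\cap
X_+$. Since only rational $y$ are involved, there is $l>0$ such that
$G(\theta,0)v=v$ for all $\theta\in l\Z^J$. Choose
$0<\epsilon<\min\{1/2,l/2\}$ so that
\begin{equation}\label{inV}
G(\theta,s)v+v'\in V\quad\text{if}\ \ \theta\in\Gamma=l\Z^J+[-\epsilon,\epsilon]^J,\ \
|s|\leq\epsilon\ \ \text{and}\ \ \|v'\|\leq\epsilon,
\end{equation}
and put $c_V=\frac\epsilon2(2\epsilon/l)^h$. For $x\in\ell_2$ let
$$
E_V(x)=\{(\theta,s)\in Q_0:G(n\theta,ns)x\in V\ \text{for some $n\in\N$}\}.
$$
We claim that for each cube $Q=Q'\times[\alpha,\beta]\subseteq Q_0$,
the set
$$
Y_{V,Q}=\{x\in\ell_2:\mu(E_V(x)\cap Q)>c_V\mu(Q)\}
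$$
is open and dense. It is open by Fatou's lemma. To prove density, take
$u\in X_-$ and put $u_b=u+G(0,-b)v$. By (\ref{decay}), $u_b\to u$ as
$b\to+\infty$. By (\ref{decay}) and (\ref{inV}), for large $b$ we have
$$
G(n\theta,ns)u_b=G(n\theta,ns)u+G(n\theta,ns-b)v\in V\quad\text{if $n\theta\in\Gamma$ and $|ns-b|\leq\epsilon$}.
$$
Consider those intervals $\{s:|ns-b|\leq\epsilon\}$ which lie in
$[\alpha,\beta]$. They are disjoint because $\epsilon<1/2$ and
$\alpha\geq1$. Their lengths are $2\epsilon/n$, and as $b\to\infty$
their total length tends to
$2\epsilon\ln(\beta/\alpha)\geq\epsilon(\beta-\alpha)$. The
corresponding $n$ are at least $b/2$, and the proportion of $\theta\in
Q'$ with $n\theta\in\Gamma$ tends to $(2\epsilon/l)^h$ as
$n\to\infty$. Hence $\liminf_{b\to\infty}\mu(E_V(u_b)\cap
Q)\geq2c_V\mu(Q)$. So $u_b\in Y_{V,Q}$ for large $b$, which proves the
claim.

By Baire's theorem, some $x$ belongs to $Y_{V,Q}$ for all $V$ from a
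countable base of the topology and all cubes $Q\subseteq Q_0$ with
rational vertices. Since $c_V$ does not depend on $Q$, the Lebesgue
density theorem shows that $E_V(x)$ has full measure in $Q_0$ for each
of these $V$. This $x$ is the required vector.

\section{Supercyclic elements of Banach algebras}

Haar null sets are defined in terms of translations, so we need a
version of Theorem~\ref{main} for affine families. In the complex case
it has a short proof. It can be viewed as a two-variable projective
counterpart of the theorem of Shkarin \cite{common} quoted in the
Introduction.

\begin{proposition}\label{lin} Let $T_0,T_1,T_2$ be commuting bounded
operators on a complex Banach space $X$ and let $x\in X$. For
$z\in\C^2$ put $T(z)=T_0+z_1T_1+z_2T_2$. Then almost every $z$ has the
following property. If $y$ belongs to the weak closure of
$\opr(x,T(z))$, but not to $\opr(x,T(z))$, then $T_0y$, $T_1y$ and
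$T_2y$ are linearly dependent.
\end{proposition}

\begin{proof} We may assume that $X$ is separable. Given
$f_0,f_1,f_2\in X^*$ and $\epsilon>0$, put
$$
\Delta(u)=\det\bigl(f_k(T_ju)\bigr)_{k,j=0}^2,\quad
m(u)=\max_{k,j}|f_k(T_ju)|,\quad
U=\{u:|\Delta(u)|>\epsilon\,m(u)^3\}.
$$
The sets $U$ are weakly open and stable under multiplication by
non-zero scalars. Countably many of them cover the set of $y$ for
which $T_0y$, $T_1y$ and $T_2y$ are linearly independent. A finite
union of lines is weakly closed. So, by the Borel--Cantelli lemma, it
is enough to show that for fixed $U$ and $\rho>0$ the sets
$$
E_n=\{z\in\C^2:|z|\leq\rho,\ T(z)^{n-1}x\in U\}
$$
satisfy $\mu(E_n)=O(n^{-2})$.

Let $F=(F_0,F_1,F_2)$, where $F_k(z)=f_k(T(z)^nx)$. These are
polynomials of degree at most $n$. With $u=T(z)^{n-1}x$, we have
$F_k=f_k(T(z)u)$ and $\partial F_k/\partial z_j=nf_k(T_ju)$. Hence on
$E_n$,
$$
\Bigl|\det\Bigl(F,\frac{\partial F}{\partial z_1},\frac{\partial F}{\partial z_2}\Bigr)\Bigr|
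=n^2|\Delta(u)|>\epsilon(1+\rho)^{-3}n^2\max_k|F_k|^3 .
$$
In particular, $F\neq0$ on $E_n$. Consider the part of $E_n$ where the
maximum is attained at a given $k$. On this part the map
$\phi=(F_j/F_k)_{j\neq k}$ takes values in the closed unit bidisk. Up
to sign, its complex Jacobian is the above determinant divided by
$F_k^3$. So its real Jacobian is at least
$\epsilon^2(1+\rho)^{-6}n^4$. The points of this part at which
$\phi=c$ are non-degenerate solutions of the two equations
$F_j=c_jF_k$, $j\neq k$. By B\'ezout's theorem, there are at most
$n^2$ of them. The area formula gives
$\mu(E_n)\leq3\pi^2\epsilon^{-2}(1+\rho)^6n^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{alg}$] Let $W$ be the set of
weakly supercyclic elements of $A$. We may assume that $W$ is
non-empty. Let $b\in W$. Then $A$ is the closed linear span of the
powers of $b$. So $A$ is separable and commutative, and since it is
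infinite dimensional, these powers are linearly independent. We write
$M_a$ for multiplication by $a$ and $A^{\#}$ for the unitalization of
$A$.

The elements $b_t=be^{p_t(b)}$ of $A$ satisfy
$b_t^n=e^{np_t(M_b)}b^n$, and $b\notin\A(M_b)$. Apply
Theorem~\ref{gen} with $T=M_b$, $x_n=b^n$, $\kappa=1$ and $D=4$. As in
the proof of Theorem~\ref{main}, we find that $b_t\notin W$ for almost
all $t$. Since $b_t\to b$ as $t\to0$, the element $b$ is not an
interior point of $W$. Thus $W$ has empty interior.

Next we check that $W$ is a $G_\delta$-set. An element $a$ lies
outside $W$ exactly when there are $k\in\N$, an element $y$ of a fixed
countable dense subset of $A$, and functionals $f_1,\dots,f_k$ in the
unit ball of $A^*$ such that
$$
\max_{j\leq k}|f_j(za^n-y)|\geq1/k\quad\text{for all $z\in\K$ and $n\in\N$}.
$$
For fixed $k$ and $y$, this condition defines a closed set of tuples
$(a,f_1,\dots,f_k)$, where the ball of $A^*$ carries the weak$^*$
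topology. As the ball is compact, the projection of this set to $A$ is
closed. So $A\setminus W$ is an $F_\sigma$-set.

Finally, let $\K=\C$ and $a\in A$. For $z\in\C^3$ put
$a_z=a+z_1b+z_2b^2+z_3b^3$. Fix $z_3$ and consider the operators
$T_0=M_{a+z_3b^3}$, $T_1=M_b$ and $T_2=M_{b^2}$ on $A^{\#}$. The
vectors $T_0b=ab+z_3b^4$, $T_1b=b^2$ and $T_2b=b^3$ are linearly
independent for all $z_3$ with at most one exception. For the
non-exceptional $z_3$, the set of $y\in A$ with linearly independent
$T_0y$, $T_1y$, $T_2y$ is non-empty and open in $A$, so it is not
covered by countably many lines. Proposition~\ref{lin}, with $x$ being
the unit of $A^{\#}$, shows that $a_z\notin W$ for almost all
$(z_1,z_2)$. By Fubini's theorem, $W$ meets $a+{\rm
span}\,\{b,b^2,b^3\}$ in a null set.
\end{proof}

\section{Concluding Remarks}

\noindent {\bf 1.} \ We explain why Corollary~\ref{cone} fails for
subspaces. Let $\|T\|\leq1$ and let $t$ be close to $(1,0,\dots,0)$.
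Then $e^{p_t}$ is univalent in the disk $|w|<2$. By Runge's theorem,
$w$ is a locally uniform limit in this disk of polynomials in
$e^{p_t(w)}$, and these can be taken real if $t$ is real. Hence $T$
and $e^{p_t(T)}$ have the same closed invariant subspaces. If $T$ is a
non-zero multiple of an operator from \cite{read} or \cite{bcnv}, we
get an open set of $t$ for which $e^{p_t(T)}$ has only the trivial
ones. We do not know whether Theorem~\ref{comm} is subject to the same
limitation.

\begin{problem}\label{q1} Assume that $T$ commutes with a non-zero
commutator $[T,M]$. Must $T$ have a non-trivial closed invariant
subspace? Is this true when $T\neq0$ satisfies the Volterra relation
$MT-TM=T^2$?
\end{problem}

\medskip

\noindent {\bf 2.} \ Problem~4.2 of \cite{volt} concerns projective
orbits of semigroups with two generators in the centralizer of the
Volterra operator. Theorem~\ref{gen} gives an almost everywhere
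statement for any operator and any number $k$ of generators. Let $T\in
L(X)$, $x\in X$ and $D=2k+2$. Then for almost all
$(t^1,\dots,t^k)\in(\K^d)^k$, the weak closure of
$$
\Omega=\{zA_1^{n_1}\cdots A_k^{n_k}x:z\in\K,\ n_j\in\Z_+\},\quad\text{where $A_j=e^{p_{t^j}(T)}$},
$$
is contained in $\Omega\cup\A(T)$. Indeed, $\Omega$ is the union of
$\K x$ and $k$ parts, in the $j$th of which $n_j$ is positive and is
the largest exponent. At most $(n+1)^{k-1}$ tuples of the $j$th part
have $n_j=n$. So Theorem~\ref{gen} applies to this part in the
variable $t^j$ with $\kappa=k$, and $D/2+k<D$. If we work in the
closed span of the vectors $T^nx$ and fix a small $\epsilon$, the
family $F$ in (\ref{limsup}) does not depend on the other variables.
The right-hand side of (\ref{limsup}) is then a Borel set in all the
variables, and Fubini's theorem applies.

\medskip

\noindent {\bf 3.} \ By Theorem~\ref{sharp}, one complex parameter is
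not enough for exponentials. The construction depends on the exact
periodicity in (\ref{eig}) and says nothing about affine families.

\begin{problem}\label{q2} Let $T$ be an operator without eigenvalues on
a complex Banach space $X$ and let $x\in X$. Can $x$ be weakly
supercyclic for $T-zI$ for all $z$ in a set of positive area?
\end{problem}

\end{document}
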